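\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\mult}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\CMG}{\cC(M\curvearrowleft\G)}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\htau}{\widehat{\tau}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
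\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:typeI}}

\title{Equivariant Tannaka-Krein reconstruction over arbitrary von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reconstruct a locally compact quantum group, together with an action on a von Neumann algebra $M$, from a tensor category of Hilbert-$M$-bimodules. Our conditions on the category are necessary and sufficient. Apart from separability there is no restriction on $M$, on the quantum group, or on the action. This extends a theorem of Rollier, which treats proper actions on direct sums of matrix algebras. As an application, we show that Rollier's reconstruction from unitary $2$-categories remains possible when the blocks of $M$ are infinite dimensional, and that it then produces quantum groups which need not be regular.
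\end{abstract}

\section{Introduction}

Woronowicz' Tannaka-Krein theorem \cite{Wor88} turns a rigid tensor category of finite dimensional Hilbert spaces into a compact quantum group. One way to get beyond compactness is to replace Hilbert spaces by bimodules. De Commer and Timmermann \cite{DCT15} obtained partial compact quantum groups from rigid categories of $\ell^\infty(I)$-bimodules, and Rollier and Vaes \cite{RV24} used such a category to construct the quantum automorphism group of a connected locally finite graph.

The general result in this direction is due to Rollier \cite[Theorem 3.0.1]{Rol24}. Let $M$ be a direct sum of matrix algebras with a delta-form $\partial$. Let $\cC$ be a unitary $2$-category of finite type Hilbert-$M$-bimodules which covers $L^2(M)\otimes L^2(M)$, the multiplication $\mult$, and the map $\id\otimes\partial\otimes\id$. Then $\cC$ is the category of finite type equivariant bimodules for an action of an algebraic quantum group on $M$. In \cite{Rol25}, Rollier showed that the actions obtained in this way are exactly the proper $\partial$-preserving ones.

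Equivariant bimodules make sense much more generally. De Commer and De Ro \cite{DCDR} associate a tensor category $\CMG$ to every action of a locally compact quantum group $\G$ on a von Neumann algebra $M$. The dualities in \cite{DCY13,Nes14,DR25} describe actions, or equivariant bimodules, for a quantum group which is given in advance. Here we ask, as in \cite{Rol24}, when a category of bimodules gives rise to a quantum group at all. We answer this for arbitrary $M$. Throughout, Hilbert spaces and preduals are separable.

Let us explain the hypotheses, which are stated precisely in definition \ref{def:conditions}. We assume that $L^2(M)\otimes L^2(M)$ is an object of $\cC$, called the coarse object. Then $\cC$ is closed under ordinary tensor products, and we call an operator $T$ invariant if $1\otimes T\otimes 1$ is a morphism. Condition (C1) says that identity operators may be cancelled from a morphism. Condition (C2) says that the slices of morphisms generate the right action of $M$. Condition (C3) replaces rigidity: some absorbing object satisfies Frobenius reciprocity for sufficiently many invariant operators, with respect to an involution whose polar decomposition preserves invariance. No weight appears in these conditions, either on $M$ or on the morphism spaces.

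\begin{thmA}
Let $M$ be a von Neumann algebra and $\cC$ a concrete tensor category of Hilbert-$M$-bimodules with a coarse object. The following are equivalent.
\begin{enumerate}
\item $\cC$ satisfies (C1), (C2) and (C3).
\item There is a locally compact quantum group $\G$ with an action on $M$, implemented by a corepresentation $U$ on $L^2(M)$, such that $\cC$ is a full tensor subcategory of $\CMG$ which contains $L^2(M)\otimes L^2(\G)\otimes L^2(M)$ and whose coarse object carries the tensor square of $U$.
\end{enumerate}
The quantum group and the action are unique up to isomorphism.
\end{thmA}

Taking $\cC=\CMG$, we see that every action of every locally compact quantum group is reconstructed. The action need not be proper, and it need not preserve a weight.

In section \ref{sc:typeI} we verify (C1)--(C3) directly from the covering hypotheses of \cite{Rol24}. The verification does not use that the blocks of $M$ are finite dimensional, and it gives the following.

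\begin{thmB}
Let $M$ be a direct sum of type I factors of arbitrary dimensions, with a delta-form $\partial$. Let $\cC$ be a concrete tensor category of Hilbert-$M$-bimodules which is semisimple and rigid. Suppose that $\cC$ has a coarse object with finite multiplicities and covers $\id\otimes\partial\otimes\id$. Then $\cC$ is equivalent to $\CMG$ for a $\partial$-preserving action of a locally compact quantum group $\G$.
\end{thmB}

For matrix blocks, \cite{Rol24} shows in addition that the quantum group is algebraic. We do not reprove this, and it fails in general: if $M$ is a factor of type I$_\infty$, then $\G$ is not even regular (proposition \ref{prop:nonregular}). We also do not decide the conjecture in \cite{Rol25} that every algebraic quantum group acts properly on a direct sum of matrix algebras.

Section \ref{sc:prelim} contains definitions and the results we quote, and section \ref{sc:main} proves the main theorem. The construction in \cite{Rol24} sums over irreducible objects, and our categories may have none. Instead we use Frobenius reciprocity to define a weight on an endomorphism algebra, and we extract a manageable multiplicative unitary from its modular conjugation. This use of modular conjugations is inspired by \cite{EN96,Vae01}. To find the Haar weights we imitate the Mackey-Weil passage from a quasi-invariant measure to an invariant one, using weighted traces as in \cite{Wor03}. Finally we construct the action on $M$ and identify the relative tensor product.

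\section{Preliminaries}\label{sc:prelim}

We use locally compact quantum groups as in \cite{KV03} and modular theory as in \cite{Tak03}. Inner products are linear in the second variable. We write $\xi^*=\langle\xi,\cdot\,\rangle$ and $\omega_{\xi,\eta}=\langle\xi,\cdot\,\eta\rangle$. A family of operators \emph{separates points} if its common kernel is zero. An element is \emph{entire} if it is entire analytic for the one-parameter group at hand.

\subsection{Bimodules and categorical data}

Fix a von Neumann algebra $M\neq0$ and put $V=L^2(M)$. A Hilbert-$M$-bimodule $H$ carries commuting normal unital representations $\lambda_H$ of $M$ and $\rho_H$ of $M'\cong M^{\op}$. We denote Connes' relative tensor product by $\boxtimes$. Its unit is $V$.

\begin{definition}
A \emph{concrete tensor category of Hilbert-$M$-bimodules} is a $W^*$-tensor category $\cC$, closed under subobjects and countable direct sums, with a faithful normal unitary tensor functor to Hilbert-$M$-bimodules. We regard objects as bimodules and morphisms as bimodular operators. A \emph{coarse object} is a distinguished object $\sC$ with underlying bimodule $V\otimes V$, where $M$ acts on the outer sides.
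\end{definition}

Given a coarse object, we put $H\otimes K:=H\boxtimes\sC\boxtimes K$ for objects $H,K$. The underlying Hilbert space is the ordinary tensor product. A bounded operator $T:H\to K$, not necessarily bimodular, is \emph{invariant} if $1_V\otimes T\otimes1_V$ is a morphism. We write $\Inv(H,K)$ for the space of these operators. Invariant operators form a $W^*$-category which contains all morphisms. If $T$ is invariant, then $1_L\otimes T\otimes 1_{L'}$ is a morphism for all objects $L,L'$. Hence tensor products of invariant operators are invariant.

\begin{definition}
An \emph{involution} on a Hilbert space $A$ is a closed, densely defined antilinear map $\zeta\mapsto\zeta^\sharp$ with $\zeta^{\sharp\sharp}=\zeta$. We write $\sharp=J\nabla^{1/2}$ for its polar decomposition and $\flat=J\nabla^{-1/2}$ for its adjoint. On $A^n:=A^{\otimes n}$ we use the involution given by $\nabla^{\otimes n}$ and $\zeta_1\otimes\dots\otimes\zeta_n\mapsto J\zeta_n\otimes\dots\otimes J\zeta_1$, and we keep the same symbols.

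For a bounded operator $T:A\otimes K\to L$, put $T[\zeta]=T(\zeta\otimes\cdot\,):K\to L$. A \emph{reverse} of $T$ is a bounded operator $T^\sharp:A\otimes L\to K$ with
\[
T[\zeta]^*=T^\sharp[\zeta^\sharp]\quad\text{for all $\zeta$ in the domain of }\sharp.
\]
\end{definition}

\begin{definition}\label{def:conditions}
We consider the following conditions on a concrete tensor category with a coarse object.
\begin{itemize}
\item[(C1)] If $T$ is a bounded bimodular operator between objects, and $1_V\otimes T\otimes1_K$ is a morphism for some object $K\neq0$, then $T$ is a morphism.
\item[(C2)] The slices $(\id\otimes\omega)(Y)$ of the morphisms $Y\in\End_{\cC}(V\otimes K)\subset M'\vt\cB(K)$, for all objects $K$, generate $M'$.
\item[(C3)] There is an object $A\neq0$ with an involution such that
\begin{itemize}
\item[(a)] $\Inv(H\otimes A,A)$ separates points for every object $H$;
\item[(b)] the elements of $\Inv(A\otimes A,A)$ which have an invariant reverse separate points;
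\item[(c)] $\Inv(A^m,A^n)$ is stable under $T\mapsto JTJ$ and $T\mapsto\nabla^{it}T\nabla^{-it}$ for all $m,n\geq1$ and $t\in\mathbb R$.
\end{itemize}
\end{itemize}
\end{definition}

\subsection{Equivariant corepresentation theory}

Let $\G=(N,\Delta)$ be a locally compact quantum group. A \emph{corepresentation} is a unitary $X\in\cB(H)\vt N$ with $(\id\otimes\Delta)(X)=X_{12}X_{13}$. We write $X\times X'=X_{13}X'_{23}$. The right and left regular corepresentations on $L^2(\G)$ satisfy
\[
\Delta(a)=W_r(a\otimes1)W_r^*,\qquad \Delta^{\op}(a)=W_l^*(a\otimes1)W_l.
\]
They are unitarily equivalent. They are also absorbing: $X\times W_r$ and $W_r\times X$ are multiples of $W_r$.

If $\gamma:P\to P\vt N$ is a coaction, the slices $(\id\otimes\omega)\gamma(t)$ generate $P$. This follows from biduality \cite[Theorem 2.6]{Vae01}. Every coaction $\alpha$ on $M$ is \emph{implemented} by a corepresentation $U$ on $V$, meaning that $\alpha(x)=U(x\otimes1)U^*$. There is a canonical choice $U^\alpha$ \cite{Vae01}, but it is convenient to allow any.

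\begin{definition}\label{def:equivariant}
Let $U$ implement $\alpha$, and put $\beta(y)=U^*(y\otimes1)U\in M'\vt N$ for $y\in M'$. A corepresentation $X$ on a Hilbert-$M$-bimodule $H$ is \emph{equivariant} if
\begin{equation}\label{eq:equivariant}
X(\lambda_H(x)\otimes1)X^*=(\lambda_H\otimes\id)\alpha(x),\qquad X^*(\rho_H(y)\otimes1)X=(\rho_H\otimes\id)\beta(y).
\end{equation}
These corepresentations, with their bimodular intertwiners, form the category $\CMG$. For a right $M$-linear operator $t$ write $t_K=t\boxtimes1_K$, and use the same notation when $t$ has a further tensor leg. The relative tensor product of $(H,X)$ and $(K,X')$ is determined by
\begin{equation}\label{eq:fusion}
(X\boxtimes X')(t_K\otimes1)=\big(X(t\otimes1)U^*\big)_K\,X'\quad\text{for all right $M$-linear }t:V\to H.
\end{equation}
\end{definition}

For $U=U^\alpha$ this is the tensor category of \cite[Section 5]{DCDR}.

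\begin{lemma}
The concrete tensor category $\CMG$ does not depend on the choice of $U$.
\end{lemma}
\begin{proof}
The unitary $w=(U^\alpha)^*U$ lies in $M'\vt N$. Put $w_H=(\rho_H\otimes\id)(w)$. For a unitary $X_0\in\cB(H)\vt N$, let $X=X_0w_H$. For right $M$-linear $t:V\to H$ we have
\[
\gamma(t):=X_0(t\otimes1)(U^\alpha)^*=X(t\otimes1)U^*.
\]
The ranges of these $t$ span $H$. So for both $(X_0,U^\alpha)$ and $(X,U)$, the second equation in \eqref{eq:equivariant} says that every $\gamma(t)$ is right $M$-linear, and the corepresentation identity then says that $(\gamma\otimes\id)\gamma=(\id\otimes\Delta)\gamma$. The passage from $X_0$ to $X$ affects neither the first equation in \eqref{eq:equivariant} nor the bimodular intertwiners. It multiplies both sides of \eqref{eq:fusion} by $w_K$ on the right.
\end{proof}

Equip $\sC=V\otimes V$ with $U\times U$. Applying \eqref{eq:fusion} to the maps $t=\xi\otimes\cdot\,:V\to\sC$ shows that $\sC\boxtimes K$ carries $U\times X'$. A second application gives
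\begin{equation}\label{eq:coarse}
X\boxtimes(U\times U)\boxtimes X'=X\times X'.
\end{equation}
We always equip the bimodule $V\otimes L^2(\G)\otimes V$ with $U\times W_r\times U$.

\subsection{Weights and manageable unitaries}

\begin{lemma}\label{lem:gns}
Let a von Neumann algebra $P$ act normally and unitally on a Hilbert space $\mathcal L$. Let $\fn\subset P$ be a $\sigma$-weakly dense left ideal. Let $\Lambda:\fn\to\mathcal L$ be injective and $P$-linear, with dense range, and with graph closed for the product of the $\sigma$-weak and weak topologies.
\begin{enumerate}
\item $\Lambda$ is the GNS map of an nsf weight $\chi$. In particular $r(y)=J_\chi y^*J_\chi$ defines a $*$-anti-isomorphism of $P$ onto its commutant $P'$ on $\mathcal L$.
\item Let $\sigma$ be a continuous one-parameter automorphism group of a von Neumann algebra $P_0$. Let $\iota:P_0\to P$ be a normal $*$-homomorphism and $r_0:P_0\to P'$ a normal $*$-antihomomorphism, not necessarily unital. Suppose that for all entire $d\in P_0$ and all $T\in\fn$ we have $T\iota(d)\in\fn$ and $\Lambda(T\iota(d))=r_0(\sigma_{i/2}(d))\Lambda(T)$. Then $r\circ\iota=r_0$.
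\end{enumerate}
\end{lemma}
\begin{proof}
1. Put $\chi(x)=\|\Lambda(x^{1/2})\|^2$ if $x^{1/2}\in\fn$, and $\chi(x)=\infty$ otherwise. By polar decomposition, $\chi(T^*T)$ is finite exactly when $T\in\fn$, and it then equals $\|\Lambda(T)\|^2$. If $z=x+y$ with $x,y\geq0$, then $x^{1/2}=az^{1/2}$ and $y^{1/2}=bz^{1/2}$, where $a^*a+b^*b$ is the support of $z$. This gives additivity. If $x_\lambda\uparrow x$ and $\chi(x_\lambda)\leq c$, then $x_\lambda^{1/2}\to x^{1/2}$ and $\Lambda(x_\lambda^{1/2})$ has a weak cluster point, so $\chi(x)\leq c$. Thus $\chi$ is normal. It is faithful and semifinite by assumption.

2. Put $\vartheta=r^{-1}\circ r_0$. By \cite[Lemma VIII.3.18]{Tak03}, the hypothesis implies that $\iota(d)$ is in the domain of $\sigma^\chi_{i/2}$ and that $\sigma^\chi_{i/2}(\iota(d))=\vartheta(\sigma_{i/2}(d))$. Taking adjoints gives the same with $-i/2$. So $z\mapsto\sigma^\chi_z(\iota(\sigma_{-z}(d)))$ is a bounded analytic function on the strip $|\operatorname{Im}z|\leq1/2$, with the value $\sigma^\chi_t\vartheta\sigma_{-t}(d)$ at both $t+i/2$ and $t-i/2$. Its periodic extension is constant by Liouville's theorem. Hence $\iota(d)=\vartheta(d)$.
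\end{proof}

A unitary $W$ on $\cH\otimes\cH$ with $W_{23}W_{12}=W_{12}W_{13}W_{23}$ is \emph{manageable} if there are a positive injective self-adjoint operator $Q$ on $\cH$ and a unitary $\widetilde W$ on $\overline{\cH}\otimes\cH$ such that $W$ commutes with $Q\otimes Q$ and
\begin{equation}\label{eq:man1}
\langle\xi\otimes\eta,W(\zeta\otimes\eta')\rangle=\langle\overline\zeta\otimes Q\eta,\widetilde W(\overline\xi\otimes Q^{-1}\eta')\rangle.
\end{equation}
Here and below, vectors are taken in the domains of the operators applied to them. Since $W$ commutes with $Q\otimes Q$, it follows that
\begin{equation}\label{eq:man2}
\langle\overline\zeta\otimes\eta,\widetilde W(\overline\xi\otimes\eta')\rangle=\langle Q\xi\otimes\eta,W(Q^{-1}\zeta\otimes\eta')\rangle.
\end{equation}
We write $x^\top\overline\xi=\overline{x^*\xi}$. Points 1--3 of the next theorem are from \cite[Theorems 1.5 and 1.6]{Wor96}; see also \cite{SW07}. Point 4 follows from \cite[Theorem 2.1]{MRW12} by applying $R$.

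\begin{theorem}\label{thm:wor}
Let $W$ be manageable. Let $N$ be the $\sigma$-weak closure of the slices $(\omega\otimes\id)(W)$, and put $\Delta(a)=W(a\otimes1)W^*$.
\begin{enumerate}
\item $N$ is a von Neumann algebra with comultiplication $\Delta$. The norm closure of the slices $(\id\otimes\omega)(W)$ is self-adjoint.
\item The group $\tau_t=\Ad Q^{2it}$ preserves $N$. There is an involutive $*$-anti-automorphism $R$ of $N$, commuting with $\tau$, such that $\Delta R=(R\otimes R)\Delta^{\op}$ and $(\top\otimes R)(W)=\widetilde W^*$.
\item Put $\kappa=R\tau_{i/2}$. For every corepresentation $X$ and every entire $\omega\in N_*$, we have $(\id\otimes\omega)(X^*)=(\id\otimes\omega\kappa)(X)$.
\item If $\Delta(a)=a\otimes1$, then $a$ is a scalar.
\end{enumerate}
\end{theorem}

\section{The reconstruction theorem}\label{sc:main}

We now state the main theorem in full.

\begin{theorem}\label{thm:main}
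Let $\cC$ be a concrete tensor category of Hilbert-$M$-bimodules with a coarse object $\sC$. The following are equivalent.
\begin{enumerate}
\item $\cC$ satisfies (C1), (C2) and (C3).
\item There are a locally compact quantum group $\G$, a corepresentation $U$ on $V$ implementing a coaction $\alpha$ on $M$, and an equivariant corepresentation $U_H$ on every object $H$, with the following properties.
\begin{itemize}
\item The morphisms $H\to K$ are exactly the bimodular intertwiners of $U_H$ and $U_K$.
\item $U_V=U$, $U_{\sC}=U\times U$, and $U_{H\boxtimes K}=U_H\boxtimes U_K$.
\item Some object is isomorphic to $V\otimes L^2(\G)\otimes V$ in $\CMG$.
\end{itemize}
\end{enumerate}
The quantum group $\G$, together with $\alpha$ and all $U_H$, is unique up to isomorphism.
\end{theorem}

In sections \ref{sb:cat}--\ref{sb:functor} we assume 1, and we fix $A$ as in (C3).

\subsection{Properties of the category}\label{sb:cat}

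Put $D=\Inv(A,A)'\subset\cB(A)$. A \emph{module} is a Hilbert space with a normal unital representation of $D$.

Call an object $H$ \emph{dominated} if $\Inv(H,A)$ separates points. A maximality argument then gives partial isometries $v_n\in\Inv(H,A)$ with $\sum v_n^*v_n=1$. The formula $x\mapsto\sum v_n^*xv_n$ defines the only module structure on $H$ for which all elements of $\Inv(H,A)$ are $D$-linear. For dominated $H,K$ we have $\Inv(H,K)=\Hom_D(H,K)$.

By (C3a), $A\otimes A$ is dominated. Its module structure commutes with $D'\otimes D'$, so it is a normal $*$-homomorphism $\hD:D\to D\vt D$. Taking tensor products of the partial isometries above, we see that if $H,K$ are dominated, then so is $H\otimes K$, and $D$ acts on it through $\hD$. Applied to $A^3$, this shows that $\hD$ is coassociative. We use $\hD$ to form tensor products of arbitrary modules.

The map $\hD$ is injective. Indeed, if $\hD(x)=0$, then $xT^\sharp=0$ for every $T$ as in (C3b). Hence $T(1\otimes x^*)=0$ for these $T$, and so $x=0$. By (C3c), the maps $\widehat R(x)=Jx^*J$ and $\htau_t=\Ad\nabla^{it}$ preserve $D$, and $\hD\htau_t=(\htau_t\otimes\htau_t)\hD$.

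Put $F=\bigoplus_{n\geq1}A^n$, with the direct sum of the involutions. Let $H$ be $F$ or some $A^n$, and let $K,L$ be modules. We call a $D$-linear map $H\otimes K\to L$ \emph{$H$-reversible} if it has a $D$-linear reverse.

\begin{lemma}\label{lem:dense}
The $H$-reversible maps are $\sigma$-weakly dense in $\Hom_D(H\otimes K,L)$.
\end{lemma}
\begin{proof}
They form a linear space which is stable under composition with $D$-linear maps on $K$ and on $L$. Since $\Hom_D(K,A)$ separates points, (C3b) shows that the $A$-reversible maps $A\otimes K\to A$ separate points. If $T$ is $A$-reversible and $S$ is $A^n$-reversible, then $T(1\otimes S)$ is $A^{n+1}$-reversible, with reverse $S^\sharp(1\otimes T^\sharp)$. An $A^n$-reversible map, extended by zero, is $F$-reversible. So in all cases the $H$-reversible maps $T:H\otimes K\to A$ separate points.

The $H$-reversible elements of $\End_D(H\otimes K)$ form a left ideal containing all these $T^*T$. It therefore has $1$ in its $\sigma$-weak closure, and the lemma follows.
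\end{proof}

\begin{lemma}\label{lem:scalar}
If $x\in\cB(A)$ satisfies $xT=T(x\otimes1)$ for all $T\in\Inv(A^2,A)$, then $x$ is a scalar.
\end{lemma}
\begin{proof}
The set of such $x$ is a $\sigma$-weakly closed subspace which is stable under $\Ad\nabla^{it}$. So we may assume that $x$ is entire. Then $\zeta\mapsto(x\zeta^\sharp)^\sharp$ extends to a bounded operator $x'$. For $A$-reversible $T$,
\[
T[\zeta]x^*=(xT^\sharp[\zeta^\sharp])^*=T^\sharp[x\zeta^\sharp]^*=T[x'\zeta].
\]
By (C3b) we get $1\otimes x^*=x'\otimes1$.
\end{proof}

\subsection{A weight obtained from the category}

Let $L=L^2(D)$, with a cyclic and separating vector $v$, and put $P=\End_D(F\otimes L)$. Both $A\otimes F$ and $F\otimes A$ are equal to the subspace $\bigoplus_{n\geq2}A^n$ of $F$. We extend operators on this subspace by zero. Thus $1_A\otimes y\in P$ for $y\in P$, and $\id\otimes\hD$ maps $\cB(F)\vt D$ into $\cB(F\otimes A)\vt D\subset\cB(F)\vt D$.

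\begin{proposition}\label{prop:r}
There is a $*$-anti-isomorphism $r:P\to\cB(F)\vt D$ such that, for $d\in\End_D(F)$ and $y\in P$,
\[
r(d\otimes1)=Jd^*J\otimes1\qquad\text{and}\qquad r(1_A\otimes y)=(\id\otimes\hD)r(y).
\]
\end{proposition}
\begin{proof}
\emph{Definition of $r$.} For a module $K$, let $\fn(K)$ be the set of $T\in\Hom_D(F\otimes L,K)$ for which there is a vector $\Lambda(T)\in F\otimes K$ with
\begin{equation}\label{eq:Lambda}
\langle\zeta^\sharp\otimes c,\;x\Lambda(T)\rangle=\langle c,\;T(\zeta\otimes xv)\rangle
\end{equation}
for all $x\in D$, $c\in K$ and $\zeta$ in the domain of $\sharp$. This vector is unique. The map $\Lambda$ is injective because $v$ is cyclic, and its graph is closed in the sense of lemma \ref{lem:gns}. For $D$-linear $S$ we have $\Lambda(ST)=(1\otimes S)\Lambda(T)$.

An $F$-reversible $T$ belongs to $\fn(K)$, with $\Lambda(T)=(T^\sharp)^*v$. By lemma \ref{lem:dense}, $\fn(K)$ is $\sigma$-weakly dense, and the operators $(T^\sharp)^*$ are $\sigma$-weakly dense in $\Hom_D(L,F\otimes K)$. As $v$ is separating, $\Lambda$ has dense range.

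Apply lemma \ref{lem:gns}.1 with $K=F\otimes L$. This module is faithful, so the commutant of $1\otimes P$ on $F\otimes K$ is $\cB(F)\vt D$. We obtain a weight $\chi$ on $P$ and the map $r$. For entire $y\in P$ and $T\in\fn(K)$, we have $Ty\in\fn(K)$ and
\begin{equation}\label{eq:right}
\Lambda(Ty)=r(\sigma^\chi_{i/2}(y))\Lambda(T).
\end{equation}
By polar decomposition of $T$, this then holds for every module $K$.

\emph{The first formula.} By (C3c), $\sigma_t=\Ad\nabla^{-it}$ acts on $\End_D(F)$. For entire $d$ we have $(d\zeta)^\sharp=J\sigma_{i/2}(d)J\zeta^\sharp$, and $J\sigma_{i/2}(d)J$ is $D$-linear. So \eqref{eq:Lambda} gives $T(d\otimes1)\in\fn(K)$ and
\begin{equation}\label{eq:d}
\Lambda(T(d\otimes1))=(J\sigma_{i/2}(d)^*J\otimes1)\Lambda(T).
\end{equation}
Now apply lemma \ref{lem:gns}.2.

\emph{The second formula.} By lemma \ref{lem:gns}.2 it suffices to show, for entire $y\in P$ and $T\in\fn(K)$, that $T(1_A\otimes y)\in\fn(K)$ and
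\begin{equation}\label{eq:shift}
\Lambda(T(1_A\otimes y))=(\id\otimes\hD)\big(r(\sigma^\chi_{i/2}(y))\big)\Lambda(T).
\end{equation}
First let $T:A\otimes(F\otimes L)\to K$ be $A$-reversible, and put $T'=(T^\sharp)^*:F\otimes L\to A\otimes K$. Then
\[
\langle c,T(a\otimes\zeta\otimes xv)\rangle=\langle a^\sharp\otimes c,T'(\zeta\otimes xv)\rangle\qquad\text{and}\qquad(a\otimes\zeta)^\sharp=\zeta^\sharp\otimes a^\sharp.
\]
The tensors $a\otimes\zeta$ span a core for $\sharp$ on $A\otimes F$. Hence $T\in\fn(K)$ if and only if $T'\in\fn(A\otimes K)$, and in that case $\Lambda(T)=\Lambda(T')$ in $F\otimes A\otimes K$. Since $(T(1_A\otimes y))'=T'y$, equation \eqref{eq:shift} for $T$ is equation \eqref{eq:right} for $T'$.

Now let $T\in\fn(K)$ be arbitrary, and let $p$ be the projection of $F$ onto $A\otimes F$. By lemma \ref{lem:dense}, there is a net of $A$-reversible $d_\lambda\in\End_D(A\otimes F)$ converging $\sigma$-weakly to $p$. Reversal commutes with conjugation by $\nabla^{it}$. So after averaging $\sigma_t(d_\lambda)$ against a fixed Gaussian, we may also assume that $d_\lambda$ is entire and that $\sigma_{i/2}(d_\lambda)\to p$. The maps $T(d_\lambda\otimes1)$ are $A$-reversible and lie in $\fn(K)$, so they satisfy \eqref{eq:shift}. They converge to $T(p\otimes1)$, and by \eqref{eq:d} their images under $\Lambda$ converge weakly to $(p\otimes1)\Lambda(T)$. Both sides of \eqref{eq:shift} absorb $p$. Since $\Lambda$ is closed, \eqref{eq:shift} holds for $T$.
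\end{proof}

\subsection{The multiplicative unitary}

\begin{proposition}\label{prop:pair}
There are a Hilbert space $\cH$, a faithful normal unital representation $\pi$ of $D$ on $\cH$, a unitary $X\in D\vt\cB(\cH)$, and a positive injective self-adjoint operator $Q$ on $\cH$, such that
\begin{gather}
(\hD\otimes\id)(X)=X_{13}X_{23},\qquad(\id\otimes\pi)\hD(x)=X^*(1\otimes\pi(x))X,\label{eq:pair}\\
\pi\htau_t=\Ad Q^{2it}\circ\pi,\qquad(\htau_t\otimes\Ad Q^{2it})(X)=X.\label{eq:scale}
\end{gather}
\end{proposition}
\begin{proof}
Define a normal unital $*$-homomorphism $E:\cB(F)\to P$ by $E(b)=r^{-1}(Jb^*J\otimes1)$. By proposition \ref{prop:r},
\[
E(d)=d\otimes1\quad(d\in\End_D(F)),\qquad E(1_A\otimes b)=1_A\otimes E(b)\quad(b\in\cB(F)).
\]
Choose a Hilbert space $\cH_0$ and a unitary $s:F\otimes L\to F\otimes\cH_0$ with $E(b)=s^*(b\otimes1)s$. The action of $D$ on $F\otimes L$ commutes with the range of $E$. So $sxs^*=1\otimes\pi_0(x)$ for a faithful normal representation $\pi_0$. Also, $s$ intertwines the operators $d\otimes1$. In particular, it is a direct sum of unitaries $s_n:A^n\otimes L\to A^n\otimes\cH_0$.

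Both $1_A\otimes s$ and the restriction of $s$ to $A\otimes F\otimes L$ conjugate $1_A\otimes E(b)$ into $1_A\otimes b\otimes1$. They therefore differ by a unitary $X_0$ on $A\otimes\cH_0$:
\[
s_{n+1}=(X_0)_{1,n+2}\,(1_A\otimes s_n).
\]
Conjugate the action of $D$ on $A^2\otimes L$ by both sides of this equation for $n=1$. This gives the second formula of \eqref{eq:pair} for $(\pi_0,X_0)$.

By induction $s_{m+1}=X_0^{\times m}(1_{A^m}\otimes s_1)$, where $X_0^{\times m}=X_0\times\dots\times X_0$ acts on $A^m\otimes\cH_0$. If $d\in\Inv(A^m,A^n)$, then $s$ intertwines $d\otimes1_A\otimes1$, and so $d$ intertwines $X_0^{\times m}$ and $X_0^{\times n}$. For $m=n=1$ this gives $X_0\in D\vt\cB(\cH_0)$. For $m=2$ and $n=1$ it gives the first formula of \eqref{eq:pair}.

Every pair $(\pi_0\htau_{-u},(\htau_u\otimes\id)(X_0))$ with $u\in\mathbb R$ also satisfies \eqref{eq:pair}. Let $(\pi,X)$ be their direct integral on $\cH=L^2(\mathbb R,\cH_0)$. Then \eqref{eq:scale} holds with $(Q^{2it}f)(u)=f(u-t)$.
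\end{proof}

\begin{lemma}\label{lem:adjoint}
Put $u(\xi,\zeta)=(\omega_{\xi,\zeta}\otimes\id)(X)$. For $\xi$ in the domain of $\flat$ and $\zeta$ in the domain of $\sharp$,
\begin{equation}\label{eq:adjoint}
u(\xi,\zeta)^*=u(\xi^\flat,\zeta^\sharp).
\end{equation}
\end{lemma}
\begin{proof}
Let $T\in\Inv(A^2,A)$ be $A$-reversible and let $b,c\in A$. Define $\xi,\xi'\in A$ by
\[
\langle\xi,\zeta\rangle=\langle c,T[\zeta]b\rangle,\qquad\langle\xi',\zeta\rangle=\langle b,T^\sharp[\zeta]c\rangle.
\]
Then $\langle\xi',\zeta^\sharp\rangle=\langle\zeta,\xi\rangle$, which means that $\xi'=\xi^\flat$. From $X(T\otimes1)=(T\otimes1)X_{13}X_{23}$ we get
\[
u(\xi,\zeta)=(\omega_{c,b}\otimes\id)\big(X(T[\zeta]\otimes1)X^*\big).
\]
Taking adjoints and using the same formula for $T^\sharp$ proves \eqref{eq:adjoint} for this $\xi$. The span of all such $\xi$ is dense by (C3b) and stable under $\nabla^{it}$ by (C3c). Hence it is a core for $\flat$.
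\end{proof}

\begin{proposition}
$W=(\pi\otimes\id)(X)$ is a manageable multiplicative unitary, and $W_{23}X_{12}=X_{12}X_{13}W_{23}$.
\end{proposition}
\begin{proof}
By \eqref{eq:pair}, $X_{12}^*W_{23}X_{12}=X_{13}W_{23}$. Applying $\pi$ to the first leg gives the pentagon equation. By \eqref{eq:scale}, $W$ commutes with $Q\otimes Q$ and $X$ commutes with $\nabla^{1/2}\otimes Q$. Together with \eqref{eq:adjoint}, this gives
\[
\langle\xi\otimes\eta,X(\zeta\otimes\eta')\rangle=\langle\nabla^{-1/2}J\zeta\otimes\eta,X^*(\nabla^{1/2}J\xi\otimes\eta')\rangle=\langle J\zeta\otimes Q\eta,X^*(J\xi\otimes Q^{-1}\eta')\rangle.
\]
In other words,
\[
(\id\otimes\omega_{\eta,\eta'})(X)=\widehat R\big((\id\otimes\omega_{Q\eta,Q^{-1}\eta'})(X^*)\big).
\]
The map $\pi'(x)=\pi(\widehat R(x))^\top$ is a normal representation of $D$ on $\overline{\cH}$. So the unitary $\widetilde W=(\pi'\otimes\id)(X^*)$ satisfies \eqref{eq:man1}.
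\end{proof}

\subsection{The locally compact quantum group}

Let $(N,\Delta)$ be associated with $W$ as in theorem \ref{thm:wor}. We first find an invariant weight on an amplification of $N$, and then we show that it is a product weight.

\begin{proposition}\label{prop:haar}
$\G=(N,\Delta)$ is a locally compact quantum group.
\end{proposition}
\begin{proof}
The map $j(a)=R(a)^\top$ is a normal representation of $N$ on $\overline{\cH}$. Put
\[
Z=\widetilde W^*=(\top\otimes R)(W),\qquad W'=(\id\otimes j)(W)=Z^\top,\qquad Y=Z_{21}W'.
\]

\emph{Step 1: an intertwining relation.} As $\Delta R=(R\otimes R)\Delta^{\op}$, the unitary $Z$ is a corepresentation. So $W_{13}Z_{21}=Z_{21}Z_{23}W_{13}$ on $\cH\otimes\overline{\cH}\otimes\cH$. Applying $\top\otimes R$ to $\Delta(R(a))=W(R(a)\otimes1)W^*$ gives $(j\otimes\id)\Delta^{\op}(a)=Z^*(j(a)\otimes1)Z$. Applying this to the second leg of $W$ gives $Z_{23}W_{13}W'_{12}=W'_{12}Z_{23}$. Combining the two relations,
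\begin{equation}\label{eq:Y}
W_{13}Y_{12}=Y_{12}Z_{23}.
\end{equation}

\emph{Step 2: a weighted trace.} Choose an orthonormal basis $(e_n)$ of $\cH$ which is a union of bases of the spectral subspaces of $Q$ for the intervals $[2^l,2^{l+1})$, $l\in\mathbb Z$. Put $f_n=\overline{Q^{-1}e_n}$, and define an nsf weight on $\cB(\overline{\cH})$ by $\theta=\sum_n\omega_{f_n,f_n}$. We claim that for every normal state $\omega$ on $\cB(\cH)$ and every $x\geq0$ with $\theta(x)<\infty$,
\begin{equation}\label{eq:traces}
(\theta\otimes\omega)\big(Z(x\otimes1)Z^*\big)=\theta(x)=(\omega\otimes\theta)\big(W'^*(1\otimes x)W'\big).
\end{equation}
By normality we may take $\omega=\omega_{\eta,\eta}$ and $x=\overline\zeta\,\overline\zeta{}^*$. Then $\theta(x)=\|Q^{-1}\zeta\|^2$. By \eqref{eq:man2}, the left-hand side equals
\[
\sum_{m,n}|\langle\overline\zeta\otimes e_m,\widetilde W(f_n\otimes\eta)\rangle|^2=\sum_{m,n}|\langle e_n\otimes e_m,W(Q^{-1}\zeta\otimes\eta)\rangle|^2=\|Q^{-1}\zeta\|^2.
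\]
By $W'=Z^\top$ and \eqref{eq:man1}, the right-hand side equals
\[
\sum_{m,n}|\langle\overline{e_m}\otimes\zeta,\widetilde W(\overline\eta\otimes Q^{-1}e_n)\rangle|^2=\sum_{m,n}|\langle\eta\otimes Q^{-1}\zeta,W(e_m\otimes e_n)\rangle|^2=\|Q^{-1}\zeta\|^2.
\]

\emph{Step 3: an invariant weight on $\mathcal N=N\vt\cB(\overline{\cH})$.} Fix a faithful normal state $\phi$ on $\cB(\cH)$ and put
\[
\Psi(z)=(\phi\otimes\theta)(Y^*zY)\qquad(z\in\mathcal N_+).
\]
This weight is normal and faithful. The elements $Z_{21}(1\otimes x)Z_{21}^*$ lie in $\mathcal N$, and by \eqref{eq:traces} they have finite weight when $\theta(x)<\infty$. Letting $x$ increase to $1$ shows that $\Psi$ is semifinite.

Let $\delta:\mathcal N\to\mathcal N\vt N$ be the coaction $\delta(z)=W_{13}z_{12}W_{13}^*$, which applies $\Delta$ to the first leg. By \eqref{eq:Y}, $Y_{12}^*\delta(z)Y_{12}=Z_{23}(Y^*zY)_{12}Z_{23}^*$. Apply \eqref{eq:traces} with $x=(\phi\otimes\id)(Y^*zY)$. For $\Psi(z)<\infty$ and every normal state $\omega$, we get
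\begin{equation}\label{eq:inv}
\Psi((\id\otimes\omega)\delta(z))=\Psi(z).
\end{equation}

\emph{Step 4: the modular group of $\Psi$ preserves $1\otimes\cB(\overline{\cH})$.} By \eqref{eq:inv}, there is an isometry $G\in\cB(L^2(\mathcal N))\vt N$ whose slices $g(\omega)=(\id\otimes\omega)(G)$ satisfy
\[
g(\omega)\Lambda_\Psi(z)=\Lambda_\Psi((\id\otimes\omega)\delta(z)).
\]
From this formula, $(\id\otimes\Delta)(G)=G_{12}G_{13}$ and $G(z\otimes1)=\delta(z)G$.

The projection $q=GG^*$ satisfies $W_{23}q_{12}W_{23}^*=G_{12}q_{13}G_{12}^*\leq q_{12}$. So its range is invariant under all operators $1\otimes(\id\otimes\omega)(W)$. By theorem \ref{thm:wor}.1, $q_{12}$ commutes with $W_{23}$. Hence $G_{12}q_{13}G_{12}^*=G_{12}G_{12}^*$, which forces $q=1$. Thus $G$ is a corepresentation.

Let $S$ be the Tomita operator of $\Psi$, put $\nabla_\Psi=S^*S$, and write $\overline\omega(a)=\overline{\omega(a^*)}$. The definition of $g$ gives $g(\overline\omega)S\subset Sg(\omega)$. For entire $\omega$, theorem \ref{thm:wor}.3 gives $g(\omega)^*=g(\overline\omega\kappa)$. Taking adjoints in the inclusion therefore gives $g(\overline\omega\kappa)S^*\subset S^*g(\omega\kappa)$. For entire $\nu$, take $\omega=\overline{\nu\kappa}$, so that $\omega\kappa=\overline\nu$ and $\overline\omega\kappa=\nu\tau_i$. The two inclusions combine to
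\[
g(\nu\tau_i)\nabla_\Psi\subset\nabla_\Psi\,g(\nu).
\]
So $t\mapsto\nabla_\Psi^{it}g(\nu\tau_t)\nabla_\Psi^{-it}$ extends to a bounded analytic function on the strip $-1\leq\operatorname{Im}t\leq0$, with equal values at $t$ and $t-i$. It is therefore constant. In particular $\Ad\nabla_\Psi^{it}$ preserves $g(N_*)'$. Hence $\sigma^\Psi$ preserves $\mathcal N\cap g(N_*)'$. This is the fixed point algebra of $\delta$, which equals $1\otimes\cB(\overline{\cH})$ by theorem \ref{thm:wor}.4.

\emph{Step 5: the Haar weights.} The restriction of $\sigma^\Psi_t$ to $\cB(\overline{\cH})$ is $\Ad h^{it}$ for some positive injective self-adjoint $h$. By Haagerup's theorem \cite[Theorem IX.4.18]{Tak03}, we have $\Psi=\Tr(h\,\cdot\,)\circ\mathcal T$ for an nsf operator valued weight $\mathcal T$ from $\mathcal N$ to $\cB(\overline{\cH})$. Choose a rank one projection $e$ with $\Tr(he)<\infty$, and put $\psi(a)=\Psi(a\otimes e)$. If $z\geq0$ and $\mathcal T(z)$ is bounded, then $\Psi((1\otimes e)z(1\otimes e))<\infty$. So $\psi$ is an nsf weight on $N$. It is right invariant by \eqref{eq:inv}, and then $\psi\circ R$ is left invariant.
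\end{proof}

\begin{remark}\label{rem:regular}
The unitary $X$ is a corepresentation of $\G$, and it is quasi-equivalent to $W$ because $\pi$ is faithful. For any corepresentation $X'$, the identity $X'_{12}X'_{13}W_{23}=W_{23}X'_{12}$ shows that $X'\times W$ is a multiple of $W$. Thus $W_r\times W$ is a multiple of both $W$ and $W_r$. So $X$ is quasi-equivalent to the regular corepresentation.
\end{remark}

\subsection{The action and the embedding of $\cC$ in $\CMG$}\label{sb:functor}

\begin{proposition}\label{prop:UH}
Every object $H$ carries a corepresentation $U_H$ of $\G$ such that $U_A=X$ and $U_{H\otimes K}=U_H\times U_K$. Invariant operators are intertwiners, and bimodular intertwiners are morphisms.
\end{proposition}
\begin{proof}
For dominated $H$, define $U_H$ by applying the representation of $D$ on $H$ to the first leg of $X$. Between dominated objects, invariant operators are then intertwiners, and $U_{H\otimes K}=U_H\times U_K$ by \eqref{eq:pair}.

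Let $H$ be arbitrary. By (C3a), $H\otimes A$ is dominated. Put $C=U_{H\otimes A}X_{23}^*$ on $H\otimes A\otimes\cH$. For $T\in\Inv(A^2,A)$, the operator $1_H\otimes T$ intertwines $U_{H\otimes A}\times X=C_{124}X_{24}X_{34}$ and $CX_{23}$. Hence
\[
(1\otimes T\otimes1)C_{124}=C(1\otimes T\otimes1).
\]
Apply lemma \ref{lem:scalar} to the slices of $C$ over its outer legs. It follows that $C=(U_H)_{13}$ for a unitary $U_H$, that is, $U_{H\otimes A}=U_H\times X$. This agrees with the first definition when $H$ is dominated. Cancelling $X$ shows that $U_H$ is a corepresentation and that invariant operators are intertwiners.

If $K$ is dominated, then $U_{H\otimes K}=U_H\times U_K$, since the operators in $1_H\otimes\Inv(K,A)$ intertwine both sides with $U_H\times X$. For general $K$, apply this to $K\otimes A$ and cancel $X$.

Finally, let $T$ be an intertwiner between dominated objects. By the second formula of \eqref{eq:pair}, $T\otimes1_{\cH}$ is $D$-linear. As $\pi$ is faithful, $T\otimes1_A$ is $D$-linear too, and hence invariant. So if $T$ is an intertwiner between arbitrary objects, then $T\otimes1_A\otimes1_A$ is invariant. If $T$ is also bimodular, it is a morphism by (C1).
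\end{proof}

Put $U=U_V$, so that $U_{\sC}=U\times U$.

\begin{proposition}\label{prop:action}
$U$ implements a coaction $\alpha$ on $M$. Every $U_H$ is equivariant, and $U_{H\boxtimes K}=U_H\boxtimes U_K$.
\end{proposition}
\begin{proof}
Let $Y\in\End_{\cC}(V\otimes K)$. The morphism $Y_H=1_H\boxtimes Y=(\rho_H\otimes\id)(Y)$ commutes with $U_H\times U_K$. Therefore
\[
(U_H)_{13}^*(Y_H)_{12}(U_H)_{13}=(\rho_H\otimes\id\otimes\id)\big((U_K)_{23}Y_{12}(U_K)_{23}^*\big).
\]
Slice the middle leg and use (C2). The case $H=V$ shows that $\beta(y)=U^*(y\otimes1)U$ lies in $M'\vt N$ for all $y\in M'$. The general case then gives the second equation of \eqref{eq:equivariant} for $U_H$.

It follows that $\gamma(t)=U_H(t\otimes1)U_H^*$ defines a coaction on the algebra $P_H=\rho_H(M')'$ of right $M$-linear operators. For $H=V$ this is a coaction $\alpha$ on $M$. We claim that for all objects $H,K$ and all $t\in P_H$,
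\begin{equation}\label{eq:claim}
U_{H\boxtimes K}(t_K\otimes1)U_{H\boxtimes K}^*=\gamma(t)_K.
\end{equation}
For $H=V$, this is the first equation of \eqref{eq:equivariant} for $U_K$. With $V\oplus H$ in place of $H$, it gives \eqref{eq:fusion}. So the claim finishes the proof.

Let $t\in P_H$, and consider $\Gamma=\gamma(t)_{21}$ on $L^2(\G)\otimes H$. The coaction identity reads
\begin{equation}\label{eq:Gamma}
(\id\otimes\gamma)(\Gamma)=(W_l)_{13}^*\Gamma_{12}(W_l)_{13}.
\end{equation}
This says that $\Gamma$ is a self-intertwiner of $W_l\times U_H$. Let $a,b:A\to L^2(\G)$ intertwine $X$ and $W_l$. Then $1_V\otimes(a^*\otimes1)\Gamma(b\otimes1)$ is a bimodular self-intertwiner of $V\otimes A\otimes H$, and hence a morphism. Its relative tensor product with $1_K$ is again a morphism. So $(a^*\otimes1)\Gamma_K(b\otimes1)$ is a self-intertwiner of $X\times U_{H\boxtimes K}$.

By remark \ref{rem:regular}, the ranges of the operators $a$ span $L^2(\G)$. Hence $\Gamma_K$ is a self-intertwiner of $W_l\times U_{H\boxtimes K}$. Together with \eqref{eq:Gamma}, this gives
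\[
(U_{H\boxtimes K})_{23}(\Gamma_K)_{12}(U_{H\boxtimes K})_{23}^*=(W_l)_{13}^*(\Gamma_K)_{12}(W_l)_{13}=\big((\id\otimes\gamma)(\Gamma)\big)_K.
\]
Slicing the first leg shows that \eqref{eq:claim} holds for all slices of $\gamma(P_H)$. These generate $P_H$, and both sides of \eqref{eq:claim} are normal $*$-homomorphisms. This proves the claim.
\end{proof}

By remark \ref{rem:regular}, $V\otimes L^2(\G)\otimes V$ is a subobject of a countable multiple of $V\otimes A\otimes V$. This completes the proof that 1 implies 2 in theorem \ref{thm:main}.

\subsection{Necessity of the conditions, and uniqueness}

Now assume statement 2 of theorem \ref{thm:main}. By \eqref{eq:coarse}, $U_{H\otimes K}=U_H\times U_K$. Identity operators on nonzero outer tensor factors can be cancelled from an intertwiner. So the invariant operators are exactly the intertwiners, and (C1) holds.

Take $A=V\otimes L^2(\G)\otimes V$. Then $U_A$ is a multiple of $W_r$, and (C3a) holds by absorption.

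For $y\in M'$, the operator $\beta(y)\in M'\vt N$ is a self-intertwiner of $U\times W_r$. Amplify it to $V\otimes A$ and tensor with $1_V$. The result is an endomorphism of $V\otimes A\otimes V$ with the same slices. Since $\beta$ is a coaction of $(N,\Delta^{\op})$, these slices generate $M'$. This is (C2).

On $L^2(\G)$, let $J$ and $\widehat J$ be the modular conjugations of $\G$ and its dual. Let $\nabla^{it}$ be the canonical implementation of the scaling group, with the sign convention $\kappa=R\tau_{i/2}$ for the antipode. By \cite[Section 2]{KV03}, $J$ commutes with $\nabla^{it}$, the unitary $W_r$ commutes with $\nabla^{it}\otimes\nabla^{it}$, and
\[
(J\otimes\widehat J)W_r(J\otimes\widehat J)=W_r^*.
\]
So $\sharp=J\nabla^{1/2}$ is an involution, and the intertwiners between tensor powers of $W_r$ have the stability required in (C3c). These relations and $\kappa((\omega\otimes\id)W_r)=(\omega\otimes\id)(W_r^*)$ also show that the coefficients of $W_r$ satisfy \eqref{eq:adjoint}.

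By the pentagon equation, $T_\xi=(\xi^*\otimes1)W_r$ intertwines $W_r\times W_r$ and $W_r$. We have $T_\xi[\zeta]=(\omega_{\xi,\zeta}\otimes\id)(W_r)$. So for $\xi$ in the domain of $\flat$, the operator $T_\xi$ has reverse $T_{\xi^\flat}$, and these operators separate points. Tensoring $\sharp$ with a conjugation on the multiplicity space gives an involution on $A$ which satisfies (C3b) and (C3c). Thus 2 implies 1.

For uniqueness, suppose that $\G'$ and $(U'_H)$ also satisfy 2, and let $A'$ be the corresponding object. Both families have the invariant operators as their intertwiners. By absorption, $A\otimes A'$ is quasi-equivalent to both $A$ and $A'$ through invariant operators. So $U'_A$ is quasi-equivalent to the regular corepresentation of $\G'$.

Define $(D,\hD)$ from $A$ as in section \ref{sb:cat}. Both $U_A$ and $U'_A$ generate $D$ with their first leg, and both satisfy the first formula of \eqref{eq:pair}. Hence $(D,\hD)$ is the dual of both $\G$ and $\G'$, and $U_A$ and $U'_A$ are copies of its multiplicative unitary. By Pontryagin duality there is an isomorphism $\G\cong\G'$ carrying $U_A$ to $U'_A$. By (C3a) it carries $U_{H\otimes A}$ to $U'_{H\otimes A}$, and so it carries $U_H$ to $U'_H$. This completes the proof of theorem \ref{thm:main}.\qed

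\section{Unitary $2$-categories over direct sums of type I factors}\label{sc:typeI}

\subsection{Reconstruction with infinite dimensional blocks}

Let $(G_i)_{i\in I}$ be a countable family of nonzero Hilbert spaces, and let $k_i$ be an injective positive operator of trace one on $G_i$. Put $G=\bigoplus G_i$ and $k=\bigoplus k_i$, and let
\[
M=\prod_{i\in I}\cB(\overline{G_i}),\qquad\partial=\sum_{i\in I}\Tr\big(\overline{k_i}^{\,-1}\,\cdot\,\big).
\]
We call such a weight a \emph{delta-form}. For finite dimensional $G_i$ this is the definition in \cite{Rol24}.

Every Hilbert-$M$-bimodule has the form $H=\bigoplus_{i,j}\overline{G_i}\otimes H_{ij}\otimes G_j$. We describe bimodular operators by their action on the multiplicity space $H^\circ=\bigoplus H_{ij}$. We have
\[
(H\boxtimes K)_{ij}=\bigoplus_lH_{il}\otimes K_{lj},\qquad V_{ij}=\delta_{ij}\mathbb C,\qquad\sC_{ij}=G_i\otimes\overline{G_j}.
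\]
We identify $\sC_{ij}$ with the Hilbert-Schmidt operators from $G_j$ to $G_i$. In the GNS representation of $\partial$, the adjoint $\mult^*:V\to\sC$ of the multiplication is the isometry with components $k_i^{1/2}\in\sC_{ii}$. The map $\id\otimes\partial\otimes\id:\sC\boxtimes\sC\to\sC$ becomes the product $a\otimes b\mapsto ak^{-1/2}b$.

\begin{definition}\label{def:cover}
A concrete tensor category $\cC$ is \emph{semisimple and rigid} if it has countably many irreducible objects up to isomorphism, each of them has a conjugate, and every object is a direct sum of them. The decomposition $V=\bigoplus_oV_o$ into irreducibles then gives a partition $I=\bigsqcup_oI_o$ into $0$-cells.

Suppose that $\cC$ has a coarse object. We say that $\cC$ \emph{covers} $\id\otimes\partial\otimes\id$ if, for every irreducible subobject $E\subset\sC$, the product defines morphisms $E\boxtimes\sC\to\sC$ and $\sC\boxtimes E\to\sC$. This includes the requirement that $ak^{-1/2}$ and $k^{-1/2}a$ are bounded for $a\in E_{ij}$.
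\end{definition}

\begin{remark}
Take a category as in \cite[Theorem 3.0.1]{Rol24}, with countably many irreducibles, and close it under countable direct sums. Then $\sC$ has finite multiplicities, because each $\sC_{ij}$ is finite dimensional. In \cite{Rol24} the product $\mu:E\boxtimes\sC\to\sC$ is only required to be a morphism after compression to finite sums of irreducibles, but it is then bounded. Indeed, $\mu\mu^*$ is left multiplication by a positive block diagonal $y$ supported on a single $I_o$. It restricts to a morphism, of norm $c$ say, on the isotypic component of $V_o$. This component contains $k_i^{1/2}$ for $i\in I_o$. So $\|y^nk_i^{1/2}\|_2\leq c^n$ for all $n$, and hence $\|y\|\leq c$. The other product is treated in the same way. Thus the next theorem applies to these categories.
\end{remark}

\begin{theorem}\label{thm:typeI}
Let $(M,\partial)$ be as above and let $\cC$ be semisimple and rigid. Suppose that $\cC$ has a coarse object in which every irreducible occurs with finite multiplicity, and that $\cC$ covers $\id\otimes\partial\otimes\id$. Then $\cC$ satisfies (C1)--(C3). The resulting coaction preserves $\partial$, and the functor $\cC\to\CMG$ is an equivalence.
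\end{theorem}
\begin{proof}
We first recall some facts on standard solutions of the conjugate equations; see \cite{LR97} and \cite[Section 2.2]{NT13}. If $H$ has a conjugate, the spaces $H_{ij}$ are finite dimensional. The standard evaluation $\overline H\boxtimes H\to V$ has the form $\zeta^\sharp\otimes\zeta'\mapsto\langle\zeta,\zeta'\rangle$ for antilinear bijections $\sharp_H:H_{ij}\to\overline H_{ji}$, and $\sharp_{\overline H}=\sharp_H^{-1}$. Every morphism $S:H\boxtimes K\to L$ has a Frobenius transpose $S^\sharp:\overline H\boxtimes L\to K$, which satisfies $S[\zeta]^*=S^\sharp[\zeta^\sharp]$ on multiplicity spaces.

Standard solutions are compatible with direct sums and with $\boxtimes$. For morphisms $T:H\to K$, the map $T\mapsto\sharp_KT\sharp_H^{-1}$ takes values in the morphisms and preserves adjoints. Write $\sharp_H=J_H\nabla_H^{1/2}$. It follows that morphisms intertwine the operators $\nabla_H^{it}$, and that $J_KTJ_H^{-1}$ is a morphism. By taking direct sums we define these \emph{standard} operators on all objects.

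\emph{Step 1: $\mult$ is a morphism.} Fix a $0$-cell $o$. Write the morphisms $V_o\to\sC$ as $yk^{1/2}$, with $y$ block diagonal on $\bigoplus_{i\in I_o}G_i$. By our hypotheses these $y$ form a finite dimensional algebra $\mathcal Z$. Let $p$ be the largest support projection of a positive element of $\mathcal Z$. Then $p\in\mathcal Z$.

Let $E\subset\sC\boxtimes V_o$ be irreducible, with product $\mu:E\boxtimes\sC\to\sC$. For $a=xk^{1/2}\in E_{ij}$, the operator $\mu[a]$ is left multiplication by $x$. So $\mu^\sharp[a^\sharp]$ is left multiplication by $x^*$. Compose $\mu^\sharp$ with the standard morphism $V_o\to\overline E\boxtimes E$. This shows that $\sum c_nx_n^*x_n\in\mathcal Z$, where the $x_nk^{1/2}$ form a homogeneous orthonormal eigenbasis for $\nabla_E$ and $c_n>0$. Hence $x=xp$ for all $x$ as above.

By hypothesis $pk^{1/2}=k^{1/2}p'$ with $p'$ bounded on each block. So $a=ap'$ for all $a\in E_{ij}$ and all such $E$. These $a$ span a dense subspace of $\sC_{ij}$ for $j\in I_o$. Therefore $p'=1$ and $p=1$. This says that $\mult^*$ is a morphism on $V_o$.

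\emph{Step 2: (C1) and (C2).} Suppose that $1_{\sC}\boxtimes T\boxtimes1_{V\otimes K}$ is a morphism, with $K\neq0$. We can remove $1_{\sC}$ by compressing with $\mult^*$. The left action on $V\otimes K$ is faithful. So for each $o$, it contains an irreducible $E$ with $V_o\subset E\boxtimes\overline E$. Hence $T\boxtimes1_{V_o}$ is a morphism for each $o$, and (C1) follows.

The morphism $\mult^*\mult$ is the sum of the rank one projections onto the vectors $k_i^{1/2}\in G_i\otimes\overline{G_i}$. As $k_i$ is injective, its slices generate $\prod\cB(G_i)=M'$. This is (C2).

\emph{Step 3: the involution of the coarse object.} Let $s$ be the closure of $xk^{1/2}\mapsto x^*k^{1/2}$ on $\sC^\circ$. Its polar decomposition is given by $a\mapsto a^*$ and $(k\otimes\overline k^{\,-1})^{1/2}$. For irreducible $E\subset\sC$ and $a\in E_{ij}$, step 1 gives $s(a)=\mu^\sharp[a^\sharp](k_i^{1/2})$. So on each isotypic component of $\sC$, the map $s$ is the standard $\sharp$ followed by a morphism into the conjugate isotypic component. This morphism is invertible because $s$ is an involution.

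The vectors $a\in E_{ij}$ also lie in the domain of $s^*$, since $k^{-1/2}a$ is bounded. Therefore $s$ is the direct sum of its restrictions to the finite dimensional $(i,j)$-parts of the isotypic components. Take polar decompositions, and recall that the standard $\nabla$ commutes with morphisms. We find that $a\mapsto a^*$ and $k^{it}\otimes\overline k^{\,-it}$ differ from the standard operators $J_{\sC}$ and $\nabla_{\sC}^{it}$ by unitary morphisms.

\emph{Step 4: (C3).} Let $A=\bigoplus(H\oplus\overline H)$, where $H$ runs over the irreducibles. Then (C3a) is clear. The standard maps $\sharp$ give an involution $J_\circ\nabla_\circ^{1/2}$ on $A^\circ$. Define an involution on $A$ by
\[
J(\overline g\otimes\zeta\otimes g')=\overline{g'}\otimes J_\circ\zeta\otimes g,\qquad\nabla=\overline k^{\,-1}\otimes\nabla_\circ\otimes k.
\]
The multiplicity space of $V\otimes A^n\otimes V=\sC\boxtimes A\boxtimes\sC\boxtimes\dots\boxtimes A\boxtimes\sC$ is $G\otimes A^n\otimes\overline G$. By step 3, the operators
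\[
g\otimes\eta\otimes\overline{g'}\mapsto g'\otimes J\eta\otimes\overline g\qquad\text{and}\qquad k^{it}\otimes\nabla^{it}\otimes\overline k^{\,-it}
\]
differ from the standard ones by unitary morphisms. So conjugation by them preserves morphisms. Applied to $1\otimes T\otimes1$, this gives (C3c).

Let $H$ be one of the irreducible summands defining $A$, let $E\subset\sC$ be irreducible, and let $S:H\boxtimes(E\boxtimes A)\to A$ be a morphism. Extend $S$ by zero to a morphism $T:A\otimes A\to A$. These $T$ separate points. The product $\sC\boxtimes E\to\sC$ has the form $1_V\otimes e$, where $e:E\to V$ is the right $M$-linear operator
\[
e(\overline g\otimes a\otimes g')=\big(g^*k^{-1/2}a\big)\otimes g'.
\]
Hence $e\boxtimes1_A$ is invariant, and so is
\[
T'=(e\boxtimes1_A)\,S^\sharp\,(1\boxtimes\mult\boxtimes1):\overline H\otimes A\to A.
\]
Extend $T'$ by zero to $A\otimes A$. Let $z=\overline g\otimes\zeta\otimes g'$, where $\zeta\in H_{ij}$ and $g\in G_i$, $g'\in G_j$ are eigenvectors of $k$. Then $z^\sharp=\overline{k^{1/2}g'}\otimes\zeta^\sharp\otimes k^{-1/2}g$. These powers of $k$ cancel against those in $e$ and $\mult$. So for elementary tensors $b=\overline{g_1}\otimes\eta\otimes g_2$ and $c=\overline{g_3}\otimes\eta'\otimes g_4$ in $A$,
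\[
\langle T'[z^\sharp]c,b\rangle=\langle g,g_3\rangle\,\langle S[\zeta]^*\eta',\,g'\otimes\overline{g_1}\otimes\eta\rangle\,\langle g_4,g_2\rangle=\langle c,T[z]b\rangle.
\]
The vectors $z$ span a core for $\sharp$ on $H$. Thus $T'$ is the reverse of $T$, which proves (C3b).

\emph{Step 5: conclusion.} Apply theorem \ref{thm:main}. Every vector of $V$ has the form $\Lambda_\partial(x)$, and $\mult[\Lambda_\partial(x)]=x$. Since $\mult$ intertwines $U\times U$ and $U$, we get
\begin{equation}\label{eq:implement}
\Lambda_\partial((\id\otimes\omega)\alpha(x))=(\id\otimes\omega)(U)\,\Lambda_\partial(x).
\end{equation}
As $U$ is unitary, $\partial((\id\otimes\omega)\alpha(x^*x))=\partial(x^*x)$ for every normal state $\omega$ whenever $\partial(x^*x)<\infty$. So $\alpha$ preserves $\partial$.

Let $K$ be any object of $\CMG$. The isometry $\mult^*$ and \eqref{eq:coarse} embed $K$ in $V\otimes K\otimes V$. Since $V\subset A$, absorption shows that the corepresentation of $K$ is contained in a multiple of $U_A$. Hence $V\otimes K\otimes V$, and with it $K$, embeds in a countable multiple of $V\otimes A\otimes V$. So $K$ is isomorphic to an object of $\cC$.
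\end{proof}

\subsection{Example: a single infinite dimensional block}

\begin{example}
Let $0<q<1$. The von Neumann algebra of the standard Podle\'s sphere \cite{Pod87} is $\cB(G)$ with $G=\ell^2(\mathbb N)$. Write its $SU_q(2)$-invariant state as $\Tr(k\,\cdot\,)$. Let $\cC$ be the category of all corepresentations of $SU_q(2)$, where the carrier space is used as multiplicity space $H^\circ$. Let $\sC^\circ$ be the GNS space of the sphere. It is multiplicity free. Its irreducible subspaces consist of polynomial functions, whose left and right multiplications are bounded. So theorem \ref{thm:typeI} applies. Ergodic actions of compact quantum groups on type I factors were used earlier by De Commer \cite{DC11} to construct locally compact quantum groups, by means of Galois co-objects.
\end{example}

Algebraic quantum groups are regular \cite{KVD97}. The next result therefore shows that one cannot ask for an algebraic quantum group in theorem \ref{thm:typeI}.

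\begin{proposition}\label{prop:nonregular}
In theorem \ref{thm:typeI}, suppose that $M$ is a factor of type I$_\infty$. Then $\G$ is not regular.
\end{proposition}
\begin{proof}
Choose matrix units $e_{mn}$ of $M$ with $\overline k=\sum c_ne_{nn}$. Write $\alpha(e_{11})=\sum e_{mn}\otimes a_{mn}$. Invariance of $\partial$ gives $\|a_{nn}\|\leq c_n/c_1$. As $\alpha(e_{11})$ is a projection,
\[
\Big\|\alpha(e_{11})\Big(\sum_{n>l}e_{nn}\otimes1\Big)\Big\|^2\leq\sum_{n>l}\|a_{nn}\|\longrightarrow0\qquad(l\to\infty).
\]
So the square partial sums of $\sum e_{mn}\otimes a_{mn}$ converge in norm.

By \eqref{eq:implement}, all entries of all $\alpha(e_{mn})$ are coefficients of $U$. They lie in $C_0(\G)$, because $U$ is contained in a multiple of $W_r$. Choose $l$ with $a=a_{ll}\neq0$. Then
\[
\Delta(a)=\sum_{m,n}\alpha(e_{mn})_{ll}\otimes a_{mn}\in C_0(\G)\otimes C_0(\G).
\]

Suppose that $\G$ is regular, and write $\cK$ for the compact operators on $L^2(\G)$. Then $(\cK\otimes1)W_r(1\otimes C_0(\G))\subset\cK\otimes C_0(\G)$ by \cite[Section 3]{BS93}. Conjugating by $J\otimes\widehat J$ and taking adjoints gives the same inclusion for $(1\otimes C_0(\G))W_r(\cK\otimes1)$. So for $b\in\cK$,
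\[
W_r(ab\otimes1)=\Delta(a)W_r(b\otimes1)\in\cK\otimes C_0(\G).
\]
Hence $b^*a^2b\otimes1\in\cK\otimes C_0(\G)$. Thus $C_0(\G)$ is unital and $\G$ is compact.

Averaging with the Haar state now gives a normal conditional expectation of $M$ onto the fixed point algebra $M^\alpha$. By the estimate above, which applies to every $e_{nn}$, it maps each $e_{nn}$ to a compact operator. But $M^\alpha$ is finite dimensional, since $x\mapsto\mult(1\otimes x)$ embeds it in the space of morphisms $\sC\to V$. So the expectations of $\sum_{n\leq l}e_{nn}$ converge to $1$ in norm. This makes $1\in M$ compact, a contradiction.
\end{proof}

\end{document}
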